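\documentclass[11pt]{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\hf}{{\scriptstyle\mathbf{H}}\mathfrak F}
\newcommand{\lhf}{{\scriptstyle\mathbf{LH}}\mathfrak F}
\newcommand{\cont}{\mathcal F_0}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\projdim}{\operatorname{proj.\,dim}}

\title[Finitary cohomology functors]{A short proof of Kropholler's theorem on finitary cohomology functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20J05, 20J06, 55R35}
\keywords{cohomology of groups, finitary functors, proper actions.}

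\begin{document}

\begin{abstract}
Let $G$ be an $\lhf$-group with infinitely many $0$-finitary cohomology functors. Kropholler showed that almost all of its cohomology functors are then $0$-finitary, that its finite subgroups have bounded order, and that it has a finite dimensional classifying space for proper actions. We give a short proof from textbook material. The main step shows that some truncation of the standard resolution of $\Z$ relative to the finite subgroups has zero Yoneda class. The proof makes no use of complete cohomology, the module of bounded functions, or the theorems of Cornick and Kropholler.
\end{abstract}

\maketitle

\section*{Organizational Statement}

The purpose of this note is to reprove the main result, Theorem 2.1, of Kropholler's paper \cite{K}. Sections 1 and 2 contain the whole proof. Section 3 is a supplement, in which the same argument recovers the more technical Theorem 2.7 of \cite{K}. Section 4 compares the proof with the earlier one and records the sources of the ideas used.

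\section{Introduction}

A filtered system of modules is \emph{vanishing} if its colimit is zero. A functor is \emph{finitary} if it commutes with filtered colimits, and \emph{$0$-finitary} if it takes vanishing systems to vanishing systems. As in \cite{K}, $\cont(G)$ denotes the set of $n\ge1$ for which $H^n(G,-)$ is $0$-finitary. Unadorned $\otimes$ and $\Hom$ are over $\Z$, with the diagonal action.

Groups act on CW-complexes by permuting the cells, the stabilizer of a cell fixing it pointwise. The class $\hf$ of \cite{K93} is the smallest class which contains the finite groups and which contains a group whenever it acts on a finite dimensional contractible complex with all stabilizers in the class. A group lies in $\lhf$ if its finitely generated subgroups lie in $\hf$. A model for $\underline EG$ is a $G$-complex with finite stabilizers in which every finite subgroup has contractible fixed set.

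We use standard homological algebra \cite{Brown,MacLane}, the Hurewicz theorem, and two classical facts about finite groups.

\smallskip\noindent
\emph{Smith's theorem} (\cite{Brown}, VII \S10). If a group of prime order $p$ acts on a finite dimensional $\F_p$-acyclic complex, then the fixed set is $\F_p$-acyclic.

\smallskip\noindent
\emph{The equivariant Whitehead theorem} (\cite{tD}, II \S2). If a finite group $F$ acts on a complex so that every subgroup has contractible fixed set, then the complex is $F$-equivariantly contractible.

\smallskip
The proof is organized around one invariant.

\begin{definition}
A $\Z G$-module $V$ is \emph{Tate-acyclic} if the Tate cohomology $\widehat H^*(F,V)$ is zero for every finite subgroup $F$ of $G$. We write $\delta(G)$ for the supremum of those $n$ such that $H^n(G,V)\neq0$ for some Tate-acyclic $V$.
\end{definition}

Free modules, modules of the form $\Z G\otimes M$, and $\Q G$-modules are Tate-acyclic. So are the restriction of a Tate-acyclic module to a subgroup and the kernel of a surjection between Tate-acyclic modules.

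\begin{lemma}\label{delta}
Suppose that $\delta(G)=n$ is finite. Then
\begin{enumerate}
\item $H^n(G,P)\ne0$ for some free module $P$;
\item a $\Z G$-module $Z$ which is projective over every finite subgroup has projective dimension at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a Tate-acyclic $V$ with $H^n(G,V)\neq0$ and a surjection $P\to V$ with $P$ free. The kernel is Tate-acyclic, so $H^n(G,P)\to H^n(G,V)$ is onto.

(ii) For any $M$, the module $\Hom(Z,M)$ is Tate-acyclic, because over a finite subgroup it is a summand of a coinduced module. As $Z$ is free abelian, $\Ext^{n+1}_{\Z G}(Z,M)\cong H^{n+1}(G,\Hom(Z,M))=0$.
\end{proof}

\section{Main Theorems}

\begin{theorem}[Kropholler]\label{main}
Suppose that $G$ belongs to $\lhf$ and that $\cont(G)$ is infinite. Then
\begin{enumerate}
\item $\cont(G)$ contains all sufficiently large integers;
\item the finite subgroups of $G$ have bounded order;
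\item $\underline EG$ has a finite dimensional model.
\end{enumerate}
\end{theorem}

We first bound $\delta$ on the subgroups of $G$, which gives (i) and (ii). We then show that the same bound holds for the Weyl groups $N_G(H)/H$ of finite subgroups, and obtain (iii) by attaching cells. Both bounds come from the following induction principle. A chain of subgroups $(K_\alpha)$ indexed by an ordinal is \emph{continuous} if $K_\lambda=\bigcup_{\alpha<\lambda}K_\alpha$ at limit ordinals $\lambda$.

\begin{lemma}\label{induction}
Let $\mathcal S$ be a set of subgroups of an $\lhf$-group $G$. Suppose that a subgroup $K$ belongs to $\mathcal S$ in each of the following cases:
\begin{itemize}
\item[(a)] $K$ is finite;
\item[(b)] $K$ acts on a finite dimensional contractible complex with stabilizers in $\mathcal S$;
\item[(c)] $K$ is the union of a continuous chain of members of $\mathcal S$.
\end{itemize}
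Then every subgroup of $G$ belongs to $\mathcal S$.
\end{lemma}

\begin{proof}
By (a) and (b), $\mathcal S$ contains the $\hf$-subgroups, and so the finitely generated subgroups. If $K$ has generators $g_\beta$ indexed by an infinite cardinal $\kappa$, then it is the union of the continuous chain $\langle g_\beta:\beta<\alpha\rangle$, $\alpha<\kappa$. Each term has fewer than $\kappa$ generators, so the result follows from (c) by induction on $\kappa$.
\end{proof}

By a \emph{cohomological functor} we mean a sequence of additive functors $T^j$, $j\in\Z$, with natural long exact sequences. We put $H^j(G,-)=0$ for $j<0$.

\begin{lemma}\label{finitary}
If $T^*$ is a cohomological functor and $T^{j-1}$, $T^j$, $T^{j+1}$ are $0$-finitary, then $T^j$ is finitary.
\end{lemma}

\begin{proof}
Let $M=\varinjlim M_\lambda$ and let $M'_\lambda$ be the image of $M_\lambda\to M$. The kernels and the cokernels of these maps form vanishing systems, so the long exact sequences give $\varinjlim T^j(M_\lambda)\cong\varinjlim T^j(M'_\lambda)\cong T^j(M)$.
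\end{proof}

The next result is the heart of the proof.

\begin{proposition}\label{key}
Under the hypotheses of Theorem \ref{main} there is an integer $d$ such that $\delta(K)\le d$ for all subgroups $K$ of $G$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the disjoint union of the $G$-sets $G/F$ with $F$ finite. Let $C_k=\Z[\Delta^{k+1}]$ for $k\ge-1$, with the usual alternating sum as differential. For $k\ge0$ this is a permutation module with finite stabilizers. Any finite subgroup $F$ fixes some $x\in\Delta$, and $(x_0,\dots,x_k)\mapsto(x,x_0,\dots,x_k)$ is an $F$-linear contracting homotopy. So if $J_k$ is the image of $C_k\to C_{k-1}$, then $J_0=\Z$ and we have exact sequences of $\Z$-free modules
\begin{equation}\label{ses}
0\to J_{k+1}\to C_k\to J_k\to0\qquad(k\ge0)
\end{equation}
which split over every finite subgroup. Tensor these with a module $M$, and use the resulting connecting maps to define
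$$T^j(M)=\varinjlim_k H^{j+k}(G,J_k\otimes M).$$
Each $J_k\otimes-$ is exact, so $T^*$ is a cohomological functor. (Its connecting maps at stage $k$ are taken with the sign $(-1)^k$.) The $k$ for which $j+k\in\cont(G)$ are cofinal, and colimits commute with one another and with $J_k\otimes-$. Hence every $T^j$ is $0$-finitary. By Lemma \ref{finitary}, every $T^j$ commutes with filtered colimits, and so also with direct sums.

We apply Lemma \ref{induction} to the set of subgroups $K$ with $T^*(\Z[G/K])=0$.
\begin{itemize}
\item[(a)] If $K$ is finite, then the tensor product of \eqref{ses} with $\Z[G/K]$ is induced from a split sequence of $\Z K$-modules. All the maps in the system defining $T^j(\Z[G/K])$ are therefore zero.
\item[(b)] Inducing the cellular chain complex from $K$ to $G$ gives a resolution of $\Z[G/K]$ of finite length by direct sums of modules $\Z[G/K_\sigma]$, where the $K_\sigma$ are cell stabilizers. As $T^*$ vanishes on its terms, it vanishes on $\Z[G/K]$.
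\item[(c)] Here $\Z[G/K]=\varinjlim\Z[G/K_\alpha]$.
\end{itemize}
Taking $K=G$ we obtain $T^0(\Z)=0$. Thus for some $k\ge1$ the image $\gamma_k\in H^k(G,J_k)$ of $1\in H^0(G,\Z)$ is zero. Up to sign, $\gamma_k$ is the Yoneda class of
$$0\to J_k\to C_{k-1}\to\dots\to C_0\to\Z\to0.$$

Now let $K$ be any subgroup, let $V$ be a Tate-acyclic $\Z K$-module, and let $n\ge k$. By Shapiro's lemma, $\Ext^i_{\Z K}(C_l,V)=0$ for $i>0$ and $l\ge0$. Hence the connecting maps
$$\Ext^{n-k}_{\Z K}(J_k,V)\to\Ext^{n-k+1}_{\Z K}(J_{k-1},V)\to\dots\to\Ext^n_{\Z K}(J_0,V)=H^n(K,V)$$
are all surjective. Their composite is, up to sign, the Yoneda product with the restriction of $\gamma_k$ (\cite{MacLane}, III \S9), and so it is zero. Therefore $H^n(K,V)=0$, and we may take $d=k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
Let $I$ be the augmentation ideal of $\Z G$. For every module $M$ the sequence
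\begin{equation}\label{shift}
0\to I\otimes M\to\Z G\otimes M\to M\to0
\end{equation}
has Tate-acyclic middle term, so $H^n(G,M)\cong H^{n+1}(G,I\otimes M)$ naturally for $n>d$. In this range, then, $n+1\in\cont(G)$ implies $n\in\cont(G)$. Since $\cont(G)$ is infinite, it contains every $n>d$. This proves (i).

Put $n=d+2$. By Lemma \ref{finitary}, $H^n(G,-)$ is finitary, and so
$$H^n(G,I^{\otimes n})\otimes\Q\cong H^n(G,I^{\otimes n}\otimes\Q)=0.$$
Let $u\in H^n(G,I^{\otimes n})$ be the image of $1\in H^0(G,\Z)$ under $n$ successive connecting maps of \eqref{shift}. We have just seen that $u$ has finite order, say $m$. For a finite subgroup $F$, the same connecting maps give an isomorphism
$$\Z/|F|\Z=\widehat H^0(F,\Z)\cong H^n(F,I^{\otimes n})$$
which takes $1$ to the restriction of $u$. Hence $|F|$ divides $m$.
\end{proof}

To pass to Weyl groups we need a classical consequence of Smith's theorem (see \cite{Bredon}, Chapter III). We recall its proof.

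\begin{lemma}\label{orbit}
If a finite group $H$ acts on a finite dimensional acyclic complex $X$, then $X/H$ is acyclic.
\end{lemma}

\begin{proof}
Let a group $A$ of prime order $p$ act on a finite dimensional $\F_p$-acyclic complex $Y$. By Smith's theorem, $C_*(Y,Y^A;\F_p)$ is a bounded exact complex of free $\F_pA$-modules. It therefore splits, and its complex of coinvariants $C_*(Y/A,Y^A;\F_p)$ is exact. So $Y/A$ is $\F_p$-acyclic. Repeating this along a central series, we see that $X/S$ is $\F_p$-acyclic for a Sylow $p$-subgroup $S$ of $H$. By transfer, $\widetilde H_*(X/H;\F_p)$ is a quotient of $\widetilde H_*(X/S;\F_p)$, and $\widetilde H_*(X/H;\Q)$ is a quotient of $\widetilde H_*(X;\Q)$. Thus $X/H$ is acyclic over $\Q$ and over every $\F_p$, and hence over $\Z$.
\end{proof}

\begin{proposition}\label{weyl}
Let $G$ be an $\lhf$-group with $\delta(K)\le d$ for all subgroups $K$. Then $\delta(K/H)\le d$ whenever $K\le G$ and $H$ is a finite normal subgroup of $K$.
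\end{proposition}

\begin{proof}
Write $W=K/H$. We first note that if $n=\delta(W)$ is finite, then $n\le d$. Indeed, by Lemma \ref{delta}(i) there is a free $\Z W$-module $P$ with $H^n(W,P)\ne0$. Let $P'$ be the free $\Z K$-module on the same basis. Then $(P')^H\cong P$ and $H^q(H,P')=0$ for $q>0$. The Lyndon--Hochschild--Serre spectral sequence collapses to give $H^n(K,P')\cong H^n(W,P)\neq0$, so $n\le\delta(K)\le d$.

Apply Lemma \ref{induction} to the set of $K$ for which the conclusion holds for all $H$. In each case it is now enough to show that $\delta(W)$ is finite. In case (a) it is zero. For the other cases let $V$ be a Tate-acyclic $\Z W$-module.

In case (b), let $X$ be the complex. Then $W$ acts on $X/H$ with stabilizers $K_\sigma H/H\cong K_\sigma/(K_\sigma\cap H)$, and these have $\delta\le d$. By Shapiro's lemma, $\Ext^n_{\Z W}(C_i(X/H),V)=0$ for $n>d$. By Lemma \ref{orbit}, $C_*(X/H)$ is a resolution of $\Z$. Dimension shifting gives $\delta(W)\le d+\dim X$.

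In case (c), $W$ is the union of the continuous chain of subgroups $W_\alpha=K_\alpha H/H$, which likewise have $\delta\le d$. Let $z:W^n\to V$ be an inhomogeneous cocycle with $n\ge d+2$. We construct cochains $c_\alpha:W_\alpha^{n-1}\to V$, each extending its predecessors, with $\partial c_\alpha=z$ on $W_\alpha$. We can start because $H^n(W_0,V)=0$, and at limit ordinals we take the union. Given $c_\alpha$, choose any $c$ with $\partial c=z$ on $W_{\alpha+1}$. On $W_\alpha$, the difference $c-c_\alpha$ is a cocycle of degree $n-1>d$, so it has the form $\partial b$. Extend the function $b$ arbitrarily to $W_{\alpha+1}^{n-2}$ and put $c_{\alpha+1}=c-\partial b$. The union of the $c_\alpha$ has coboundary $z$. Thus $\delta(W)\le d+1$.
\end{proof}

\begin{lemma}\label{cells}
Let $W$ be a group with $\delta(W)\le d$, and let $r\ge2$. Let $Y$ be a $W$-complex of dimension at most $r$, possibly empty, such that $Y^F$ is contractible for every non-trivial finite subgroup $F$. Then $Y$ can be made contractible by attaching free orbits of cells of dimension at most $r+d+1$.
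\end{lemma}

\begin{proof}
Kill the homotopy groups of $Y$ by attaching free orbits of cells in all dimensions, to obtain a contractible $W$-complex $E$. Write $Z_i$ for the module of cellular $i$-cycles of $E$. Every finite subgroup has contractible fixed set in $E$. By the equivariant Whitehead theorem, the augmented chain complex of $E$ therefore splits over every finite subgroup. Since $C_i(E)$ is free for $i>r$, it follows that $Z_r$ is projective over every finite subgroup, and $\projdim Z_r\le d$ by Lemma \ref{delta}(ii). As $\dots\to C_{r+2}(E)\to C_{r+1}(E)$ is a free resolution of $Z_r$, the module $Z_s$ is projective for $s=r+d$.

By Eilenberg's trick there is a free module $L$ such that $Z_s\oplus L$ is free. The $s$-skeleton of $E$ contains $Y$, is $(s-1)$-connected, and has $s$th homology $Z_s$. Attach free orbits of $s$-cells to it by constant maps, so that this homology becomes $Z_s\oplus L$. By the Hurewicz theorem, a basis of $Z_s\oplus L$ is represented by maps of $s$-spheres. Attaching a free orbit of $(s+1)$-cells along each of these maps yields a simply connected acyclic complex, which is contractible.
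\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Let $m$ bound the orders of the finite subgroups. By downward induction on $k$ we construct finite dimensional $G$-complexes $X_k$ with finite stabilizers, such that $X_k^H$ is contractible for every finite $H$ with $|H|\ge k$. We begin with $X_{m+1}=\varnothing$, and $X_1$ will be the required model.

Given $X_{k+1}$, let $H$ run through representatives of the conjugacy classes of subgroups of order $k$. The group $W_H=N_G(H)/H$ has $\delta(W_H)\le d$ by Propositions \ref{key} and \ref{weyl}. It acts on $Y_H=X_{k+1}^H$, and a non-trivial finite subgroup $F/H$ has the contractible fixed set $X_{k+1}^F$. Lemma \ref{cells} gives a contractible complex $Y'_H\supseteq Y_H$, of dimension bounded independently of $H$. Define $X_k$ to be the pushout of
$$X_{k+1}\longleftarrow\bigsqcup_HG\times_{N_G(H)}Y_H\longrightarrow\bigsqcup_HG\times_{N_G(H)}Y'_H.$$
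Thus each orbit of cells $W_H\times D^i$ attached to $Y_H$ contributes an orbit $G/H\times D^i$ to $X_k$. The new cells have stabilizers of order $k$, so the fixed sets of larger subgroups are unchanged. Moreover $(G/H)^H=W_H$, while $(G/H')^H$ is empty for every other representative $H'$. Hence $X_k^H=Y'_H$ is contractible, and the induction is complete.
\end{proof}

\section{Complete cohomology and bounded functions}

Theorem 2.7 of \cite{K} has a hypothesis on complete cohomology, and its conclusions involve the module $B$ of bounded functions $G\to\Z$. To recover it we quote one fact about each. First, if $\Omega^lM$ denotes the $l$th kernel in a free resolution of $M$, then
$$\widehat H^j(G,M)=\varinjlim_lH^{j+l}(G,\Omega^lM)$$
defines a cohomological functor, and the natural map $H^*\to\widehat H^*$ respects connecting maps \cite{Mislin}. Secondly, $B$ is free over every finite subgroup of $G$ \cite{KT}.

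\begin{theorem}[Kropholler]
Suppose that $G$ belongs to $\lhf$ and that $\widehat H^j(G,-)$ is $0$-finitary for every $j$. Then the conclusions of Theorem \ref{main} hold, $b=\projdim B$ is finite, and
\begin{enumerate}
\item modules which are projective over every finite subgroup have projective dimension at most $b$;
\item for $n>b$, the functor $H^n(G,-)$ vanishes on free modules, maps isomorphically to $\widehat H^n(G,-)$, and is $0$-finitary;
\item $G$ has rational cohomological dimension at most $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use $\widehat H$ in place of $H$ in the definition of $T^*$. The proof of Proposition \ref{key} then shows that some $\gamma_k$ maps to zero in $\widehat H^k(G,J_k)$, and hence in $H^{k+l}(G,\Omega^lJ_k)$ for some $l$. A free resolution of $J_k$ maps to the resolution $\dots\to C_{k+1}\to C_k$, so $\gamma_{k+l}=0$ by naturality of connecting maps. As before, it follows that $\delta(G)$ is finite.

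Statements (i)--(iii) hold with $\delta(G)$ in place of $b$. The first is Lemma \ref{delta}(ii). For the second, free modules are Tate-acyclic, so all the maps in the system defining $\widehat H^n$ are isomorphisms when $n>\delta(G)$. The third holds because $\Q G$-modules are Tate-acyclic. In particular $\cont(G)$ is infinite and Theorem \ref{main} applies.

It remains to show that $b=\delta(G)$. Lemma \ref{delta}(ii) gives $b\le\delta(G)$. Put $n=\delta(G)$ and choose a free module $P$ with $H^n(G,P)\ne0$. The inclusion $\Z\to B$ of the constant functions is split over $\Z$ by evaluation at $1$. So $\Hom(B,P)\to P$ is surjective, and it splits because $P$ is free. Hence $\Ext^n_{\Z G}(B,P)\cong H^n(G,\Hom(B,P))\neq0$, and $b\ge n$.
\end{proof}

\section{Earlier Results}

\subsection{The original proof}
The argument in \cite{K} begins by showing that $\widehat H^*(G,B)=0$, using the vanishing theorem of Cornick and Kropholler \cite{CK96} as extended by Matthews \cite{Matthews}. The ring structure of $B$ then shows that $B$ has finite projective dimension. Methods from \cite{CK96} and Benson \cite{Benson} extend this to the modules which are projective over finite subgroups, and an inequality from \cite{CK98} gives the vanishing of cohomology on free modules in high degrees. Finally the construction of Kropholler and Mislin \cite{KM}, which uses joins over the poset of non-trivial finite subgroups, is adapted to the new hypotheses.

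In Section 2, the single equation $\gamma_k=0$ replaces everything before this last step. The saving comes from forming the colimit along the sequences \eqref{ses}, rather than along a free resolution of the coefficient module. The resulting functor vanishes on $\Z[G/F]$ for finite $F$, so the induction applies to the trivial module itself and no auxiliary module such as $B$ is needed.

\subsection{Sources of the ideas}
The method of carrying the vanishing of a finitary cohomological functor up the hierarchy is Kropholler's \cite{K93}, as is the use of rational coefficients to bound torsion. Nucinkis and Petrosyan \cite{NP} have a version for Bredon cohomology. The definition of $T^*$ imitates Mislin's \cite{Mislin}. The complex $C_*$ is the standard one in cohomology relative to a $G$-set \cite{Nucinkis}. The classes $\gamma_k$ are analogues of the powers of the relative Berstein classes studied in \cite{BCE,EM}, and their vanishing is akin to nilpotence with respect to a family of subgroups \cite{MNN}. The descent from $n+1$ to $n$ in the proof of Theorem \ref{main}(i) is the observation credited to Snider in \cite{K}, \S3.

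Finiteness of $\delta$ is a cohomological form of the conditions considered by L\"uck \cite{Lueck} and Talelli \cite{Talelli}. The proof of Proposition \ref{weyl} follows the pattern of the inductions in \cite{CK96} and \cite{Benson}, and its case (c) is Auslander's lemma \cite{Auslander} written with cochains. Lemma \ref{cells} and the construction of the $X_k$ are a direct form of the cell-attaching method of \cite{KM} and \cite{Lueck}, and we claim no novelty for them.

The hierarchy enters our proof twice, and we do not know whether the second use can be avoided.

\begin{question}
Does Proposition \ref{weyl} hold for groups outside $\lhf$?
\end{question}

\end{document}
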